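\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title{\bf The critical exponent in the $L_p$-Brunn-Minkowski inequality for intrinsic volumes and uniqueness in the $L_p$-Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p<1$ and $2\le j\le n-1$, the $L_p$-Brunn-Minkowski inequality for the intrinsic volume $V_j$ is false in the class of origin-symmetric convex bodies, and is known to be true in a $C^2$-neighbourhood of the ball. We locate the transition. For arbitrary symmetric bodies whose circumradius is at most $R$ times their inradius, the inequality holds down to a critical exponent $p<1$, where $1-p$ has exact order $R^{-2}$ if $j\le n-2$, and $R^{-2}\log (2R)$ for the surface area. We also find the limit of this exponent as $R\to1$. For the $L_p$-Minkowski inequality the exact order is $R^{-1}$, so the two inequalities are not equivalent. As an application, we prove uniqueness in the even $L_p$-Christoffel-Minkowski problem, for $p<1$ close to $1$, with data that need not be regular or close to a constant.
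\end{abstract}

\section{Introduction}
Throughout, $n\ge3$ and $j\in\{2,\dots,n-1\}$ are fixed, $B$ is the Euclidean unit ball of $\R^n$ and $A|E$ is the orthogonal projection of a set or a vector $A$ onto a subspace $E$. Convex bodies have non-empty interior, and \emph{symmetric} means symmetric about the origin. We write $h_K$ for the support function of $K$ and $V_j(K)$ for its $j$-th intrinsic volume. The letters $c,C$ denote positive constants that depend only on $n$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$.

The $L_p$ combination of two symmetric convex bodies is the Wulff shape
$$(1-\lambda)\cdot K+_p\lambda\cdot L=\big\{x:\langle x,u\rangle\le\big((1-\lambda)h_K(u)^p+\lambda h_L(u)^p\big)^{1/p}\ \text{ for all }u\in\Sn\big\},$$
where $\lambda\in(0,1)$ and means of order $0$ are geometric means. It increases with $p$, strictly so unless $K=L$. Our subject is the $L_p$-Brunn-Minkowski inequality for intrinsic volumes,
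\begin{equation}\label{BM}
V_j((1-\lambda)\cdot K+_p\lambda\cdot L)\ge\big((1-\lambda)V_j(K)^{p/j}+\lambda V_j(L)^{p/j}\big)^{j/p}.
\end{equation}
It is classical for $p\ge1$. By homogeneity it reduces to the case $V_j(K)=V_j(L)$, hence it becomes stronger as $p$ decreases.

For the volume, B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that the analogue of \eqref{BM} holds for all symmetric bodies and all $p\ge0$. For $p\ge1-\text{const}\cdot n^{-3/2}$, Kolesnikov and Milman \cite{KM} proved its infinitesimal form, and Chen, Huang, Li, Liu \cite{CHLL} and Putterman \cite{Put} deduced the inequality itself. A proof of the full conjecture was recently presented in \cite{OAI}; see also \cite{LSX}.

The other intrinsic volumes behave differently. Bianchini, Colesanti, Pagnini and Roncoroni \cite{BCPR} proved \eqref{BM} for $p\in[0,1)$ when $K=B$ and $L$ is symmetric and $C^2$-close to $B$, and they disproved it for small $p\geq 0$. Patsalos and Saroglou strengthened both results. Set
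$$p_0:=\frac{2n-j-nj}{n-1}=1-(j-1)\frac{n+1}{n-1}<0.$$

\begin{oldtheorem}[\cite{PS}]\label{old}
For every $p<1$, \eqref{BM} fails for some symmetric convex bodies. For every $p\in(p_0,1)$, it holds for all symmetric $K,L$ such that $h_K,h_L$ are sufficiently close to $1$ in $C^2(\Sn)$.
\end{oldtheorem}

Ding, Gao and Li \cite{DGL} have since obtained stability versions of the second statement, with a centering condition in place of symmetry, again in a $C^2$-neighbourhood of the ball. This leaves open the question, considered in \cite{BCPR,PS}, for which bodies and which $p<1$ the inequality is true. We answer it in terms of the eccentricity of the bodies. For $R>1$, let
$$\K_R:=\{K\text{ symmetric convex body}: rB\subseteq K\subseteq RrB\text{ for some }r>0\}.$$
These classes are closed under dilations and $L_p$ combinations, and they exhaust the symmetric convex bodies. The \emph{critical exponent} $p_j(R)$ is the infimum of those $p$ for which \eqref{BM} holds for all $K,L\in\K_R$ and all $\lambda\in(0,1)$. Our main result is that $p_j(R)<1$ for every $R$, with matching bounds.

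\begin{theorem}\label{main}
For all $R>1$,
$$1-p_j(R)\approx\psi_j(R):=\begin{cases}R^{-2},&2\le j\le n-2,\\ R^{-2}\log(2R),&j=n-1.\end{cases}$$
If $p>p_j(R)$ and $K,L\in\K_R$, then equality holds in \eqref{BM} if and only if $K$ and $L$ are dilates.
\end{theorem}

For example, a single exponent $p<1$ serves for all symmetric bodies in $\R^n$ that are in John position. We do not determine the optimal dependence of the constants on $n$; an explicit bound is given in Remark \ref{explicit}. At the other end of the range of $R$, we find the exact value.

\begin{theorem}\label{near}
$\lim_{R\to1^+}p_j(R)=p_0$.
\end{theorem}

Thus the $C^2$-neighbourhood in Theorem \ref{old} can be replaced by a neighbourhood in the Hausdorff metric. In particular, the logarithmic Brunn-Minkowski inequality for $V_j$ holds there.

Let $S_i(K,\cdot)$ be the area measure of order $i$ of $K$ and let $\mu_K$ be the probability measure proportional to $h_K\,dS_{j-1}(K,\cdot)$. The $L_p$-Minkowski inequality for $V_j$ reads
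\begin{equation}\label{M}
\Big(\int_{\Sn}\Big(\frac{h_L}{h_K}\Big)^pd\mu_K\Big)^{1/p}\ge\Big(\frac{V_j(L)}{V_j(K)}\Big)^{1/j}.
\end{equation}
For the volume, \eqref{BM} and \eqref{M} are equivalent in any class closed under dilations and $L_p$ combinations (see \cite{BLYZ}). For intrinsic volumes, even the orders of the critical exponents differ.

\begin{theorem}\label{mink}
Let $p\in(0,1)$. If $1-p\le c/R$, then \eqref{M} holds for every $K\in\K_R$ and every symmetric convex body $L$, with equality only for dilates. If $1-p\ge C/R$, then \eqref{M} fails for some $K,L\in\K_R$.
\end{theorem}

The $L_p$-Christoffel-Minkowski problem asks for a convex body with prescribed $L_p$ area measure $dS_{i,p}(K,\cdot)=h_K^{1-p}dS_i(K,\cdot)$. We take $i=j-1\in\{1,\dots,n-2\}$. For $p=1$, uniqueness is the Aleksandrov-Fenchel-Jessen theorem. For $p<1$, uniqueness results were obtained for constant densities in \cite{Che,IM} and for densities close to a constant in $C^\alpha$ in \cite{PS}. When $p$ is close to $1$, no such assumption is needed.

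\begin{theorem}\label{unique}
Let $p\in(0,1)$ and let $K,L$ be symmetric convex bodies with $S_{j-1,p}(K,\cdot)=S_{j-1,p}(L,\cdot)$. Then $K=L$ in each of the following cases.
\begin{enumerate}[i)]
\item $K,L\in\K_R$ and $1-p\le c/R$.
\item $p>p(K)$, where $p(K)<1$ depends only on $K$.
\item The common measure has a density $g$ with $\Lambda^{-1}\le g\le\Lambda$ and $p>p(n,\Lambda)$, where $p(n,\Lambda)<1$ depends only on $n$ and $\Lambda$.
\end{enumerate}
\end{theorem}

Finally, the restriction on the eccentricity disappears for the affine invariant counterpart of $V_j$. This is Lutwak's affine quermassintegral \cite{Lut}, which up to a constant equals $\Phi_j(K)=\big(\int V_j(K|E)^{-n}d\nu(E)\big)^{-1/n}$. Here $\nu$ is the Haar probability measure on the Grassmannian $G(n,j)$.

\begin{theorem}\label{affine}
If $p\ge1-c$, then \eqref{BM} holds with $\Phi_j$ in place of $V_j$, for all symmetric convex bodies $K$ and $L$.
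\end{theorem}

We apply the theorem of Kolesnikov and Milman to the $j$-dimensional projections of a body, and we show that the average of the Aleksandrov-Fenchel deficits of the projections is controlled by the deficit in $\R^n$. This step is modelled on local-to-global arguments for high-dimensional expanders \cite{Opp,ALOV}; see \cite{vH} for a related induction over projections. We then follow a path of polytopes, as Putterman \cite{Put} did for the volume. Since $S_{j-1}$ of a polytope is not concentrated on the facet normals, the second variation contains a term that is absent for the volume and for smooth positively curved bodies. This term accounts for the difference between Theorems \ref{main} and \ref{mink}. Theorem \ref{near} uses, in addition, the Bochner method of Shenfeld and van Handel \cite{SvH}.

\section{Preliminaries}
The facts on mixed volumes used below can be found in \cite{Sch}. Set
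$$m:=n-j\ge1,\qquad U(K):=V(K[j],B[m]),$$
so that $U$ is a constant multiple of $V_j$. Functions on $\Sn$ are identified with their positively homogeneous extensions. Mixed volumes extend multilinearly to the space $\D$ of differences of support functions, and we do not distinguish between $K$ and $h_K$ as arguments. In particular, $B$ is identified with $1$. The even functions in $\D$ form the subspace $\D_e$.

For $v\in\Sn$, put $I_v:=[-v,v]$. If $V^E$ is the mixed volume in a subspace $E$, then
\begin{align}
V(I_v,K_2,\dots,K_n)&=\tfrac2nV^{v^\perp}(K_2|v^\perp,\dots,K_n|v^\perp),\label{proj}\\
V(K_1,\dots,K_j,B[m])&=c_{n,j}\int_{G(n,j)}V^E(K_1|E,\dots,K_j|E)\,d\nu(E).\label{kubota}
\end{align}
If $P$ is a polytope, then
\begin{equation}\label{poly}
S_{j-1}(P,\cdot)=\binom{n-1}{j-1}^{-1}\sum_F|F|\,\Ha^m(\,\cdot\cap N_F),
\end{equation}
where $F$ runs over the $(j-1)$-faces, $|F|:=\Ha^{j-1}(F)$ and $N_F$ is the $(m+1)$-dimensional normal cone of $F$. For a compact convex set $A\subseteq e_n^\perp$, with area measures $S_i'(A,\cdot)$ in $e_n^\perp$, \eqref{poly} and approximation give
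\begin{equation}\label{flat}
\int\phi\,dS_{j-1}(A,\cdot)=c'_{n,j}\int_{\mathbb S^{n-2}}\int_0^\pi\phi(w\sin s+e_n\cos s)\sin^{m-1}s\,ds\,dS'_{j-1}(A,w).
\end{equation}

Given a convex body $K$, which will be clear from the context, we write
$$Q(f,g):=V(f,g,K[j-2],B[m]),\qquad \delta(f):=\frac{Q(f,K)^2}{U(K)}-Q(f,f).$$
The expression $Q(f,K)=\frac1n\int f\,dS_{j-1}(K,\cdot)$ makes sense for all continuous $f$. The Aleksandrov-Fenchel inequality states that $Q$ is negative semi-definite on $\{f:Q(f,M)=0\}$, for any convex body $M$ with $Q(M,M)>0$. The same is true with arbitrary compact convex sets in the last $n-2$ arguments. Notice that $\delta(f)\ge0$ and that $\delta(f)$ is unchanged if a multiple of $h_K$ is added to $f$.

Let $h_t$ be a smooth curve of support functions, in $C^2(\Sn)$ or in a finite-dimensional subspace of $\D$, and let $\varphi(t):=U(h_t)^{1/j}$. At a point where $h_t=h_K$, multilinearity gives
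\begin{equation}\label{deriv}
\frac{\varphi'}{\varphi}=\frac{Q(\dot h,K)}{U(K)},\qquad\frac{\varphi''}{\varphi}=\frac{Q(\ddot h,K)-(j-1)\delta(\dot h)}{U(K)}.
\end{equation}
Hence, if $p\ne0$, $\dot h=f$ and $\ddot h=(1-p)q$, then $(\varphi^p/p)''$ has the sign of
\begin{equation}\label{second}
(1-p)\Big(Q(q,K)-\frac{Q(f,K)^2}{U(K)}\Big)-(j-1)\delta(f).
\end{equation}

The next theorem is proved in \cite{KM} for smooth data and extends by approximation.

\begin{oldtheorem}[\cite{KM}]\label{KMthm}
For each $d\ge2$ there is $\gamma_d\in(0,1]$ such that, for every symmetric convex body $K\subseteq\R^d$ and every even difference of support functions $f$ with $V(f,K[d-1])=0$,
$$\gamma_d\,V(f^2/h_K,K[d-1])\le-(d-1)V(f,f,K[d-2]).$$
One can take $\gamma_d$ to be an absolute constant times $d^{-3/2}$.
\end{oldtheorem}

We also need a reverse H\"older inequality.

\begin{lemma}\label{holder}
If $f$ is linear on a closed convex cone $N$ of dimension $m+1$, then the maximum of $f^2$ on $N\cap\Sn$ is at most $(m+2)^2$ times its average there.
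\end{lemma}
\begin{proof}
A convex body in $\R^d$ whose uniform measure is centered and has identity covariance lies in the centered ball of radius $\sqrt{d(d+2)}$ \cite[Theorem 4.1]{KLS}. So an affine function with mean $a$ and variance $\sigma^2$ on a $d$-dimensional convex body satisfies $f^2\le(|a|+\sqrt{d(d+2)}\sigma)^2\le(d+1)^2(a^2+\sigma^2)$ there. Apply this to $N\cap B$, on which the average of $f^2$ is at most its average on $N\cap\Sn$.
\end{proof}

\section{Counterexamples of prescribed eccentricity}\label{counter}
Here we prove the negative parts of Theorems \ref{main}, \ref{near} and \ref{mink}.

\begin{proposition}\label{upper}
For all $R>1$, we have $p_j(R)\ge p_0$ and $1-p_j(R)\lesssim\psi_j(R)$.
\end{proposition}
\begin{proof}
Let $p<p_0$ and let $f\neq 0$ be a spherical harmonic of degree $2$. For small $|t|$, $h_t=(1+ptf)^{1/p}$ is the support function of a body in $\K_R$. At $t=0$ we have $q=f^2$, $Q(f,B)=0$ and $\delta(f)=\frac{n+1}{n-1}Q(f^2,B)$. So \eqref{second} is positive and \eqref{BM} fails. This proves the first claim, and also the second one for bounded $R$.

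Now let $R$ be large, $\varepsilon:=8/R$ and $p\in(0,1)$. Write points of $\R^n$ as $(y,z)\in\R^{n-1}\times\R$, with $y=(y_1,y')$. The truncated ball $A:=\{y:|y|\le1,\ |y_1|\le1/2\}$ has support function
$$h_A(y)=|y|\quad\text{if }|y_1|\le|y|/2,\qquad h_A(y)=\tfrac12|y_1|+\tfrac{\sqrt3}2|y'|\quad\text{otherwise}.$$
Let $K$ and $L$ be the two sheared double cones over $A$ given by
$$h_K(y,z)=\max\{h_A(y+\varepsilon ze_1),\varepsilon|z|/2\},\qquad h_L(y,z)=h_K(y,-z).$$
On $\Sn$ we have $\varepsilon/4\le h_K\le2$, so $K,L\in\K_R$. Intrinsic volumes do not increase under orthogonal projections, hence $U(K)=U(L)\ge U(A)>0$.

Set $M:=\frac12\cdot K+_p\frac12\cdot L$. As a function of $y_1$, $h_A^2$ is $C^1$ and piecewise quadratic, with second derivative at most $2$. Therefore $h_M^2\le(h_K^2+h_L^2)/2\le h_A(y)^2+2\varepsilon^2z^2$, which yields
\begin{equation}\label{ex1}
h_M(y,z)\le h_A(y)+\frac{C\varepsilon^2}{|y|+\varepsilon},\qquad|z|\le1.
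\end{equation}
At each of the points $(2\varepsilon e_1,\pm1)$, the values of $h_K$ and $h_L$ are $\varepsilon/2$ and $3\varepsilon/2$ in some order. These two points add up to $4\varepsilon e_1$, so subadditivity gives
$$h_M(e_1)\le\frac{1-\eta}2,\qquad\text{where }\ \eta:=1-\frac12\Big(\frac{1+3^p}2\Big)^{1/p}\gtrsim1-p.$$
Suppose that the angle between $y$ and $e_1$ is at most $\pi/6$ and put $y^*:=y-\frac{|y|}4e_1$. Then $h_A(y)=h_A(y^*)+|y|/8$. Applying \eqref{ex1} to $(y^*,z)$, we get
\begin{equation}\label{ex2}
h_M(y,z)\le h_M(y^*,z)+\frac{|y|}4h_M(e_1)\le h_A(y)-\frac{\eta|y|}8+\frac{C\varepsilon^2}{|y|+\varepsilon}.
\end{equation}
These directions $y$ have positive $S'_{j-1}(A,\cdot)$-measure, because $e_1$ is a facet normal of $A$ and so lies in the support of all its area measures \cite[Theorem 4.5.3]{Sch}. By \eqref{flat}, \eqref{ex1} and \eqref{ex2},
$$V(M,A[j-1],B[m])-U(A)\le-c\eta+C\varepsilon^2\int_0^\pi\frac{\sin^{m-1}s}{\sin s+\varepsilon}\,ds\le-c'(1-p)+C'\psi_j(R).$$
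If the right-hand side is negative, the inequality $V(M,A[j-1],B[m])^j\ge U(M)U(A)^{j-1}$ shows that $U(M)<U(A)$. Then \eqref{BM} fails.
\end{proof}

The second example is a quantitative form of the cylinder construction in \cite{PS}.

\begin{proof}[Proof of the second assertion of Theorem \ref{mink}]
We may assume that $s:=R/(2\sqrt n)\ge2$. Let $K=[-s,s]^{j-1}\times[-1,1]^{m+1}$ and $f(x)=|x_n|-|x_{n-1}|$. For small $t$, $h_K+tf$ is the support function of a box $L\in\K_R$. By symmetry $Q(f,K)=0$. Up to $O(t^3)$, the two sides of \eqref{M} are therefore
$$1-\frac{(1-p)t^2}{2U(K)}Q(f^2/h_K,K)\qquad\text{and}\qquad1-\frac{(j-1)t^2}{2U(K)}\delta(f).$$
Here $\delta(f)=2Q(I_{e_{n-1}},I_{e_n})\lesssim s^{j-2}$. The faces parallel to $e_1,\dots,e_{j-1}$ in \eqref{poly} give $Q(f^2/h_K,K)\gtrsim s^{j-1}$. So \eqref{M} forces $1-p\lesssim1/s$.
\end{proof}

\section{A spectral gap and the $L_p$-Minkowski inequality}
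For later use, we first replace $B$ by any zonoid $Z$ with non-empty interior, $h_Z=\int h_{I_v}d\rho(v)$, where $\rho$ is a finite measure on $\Sn$. Fix a symmetric convex body $K$. For $\bv=(v_1,\dots,v_l)\in(\Sn)^l$, $0\le l\le m$, set
$$Q_\bv(f,g):=V(f,g,K[j-2],I_{v_1},\dots,I_{v_l},Z[m-l]),\qquad\Delta_\bv(f):=\frac{Q_\bv(f,Z)^2}{Q_\bv(Z,Z)}-Q_\bv(f,f).$$
If the $v_i$ are linearly dependent, then $Q_\bv=0$ and we put $\Delta_\bv:=0$. Otherwise $Q_\bv(Z,Z)>0$. For $l=0$ we write $Q^Z$ and $\Delta$. Each $\Delta_\bv(f)$ is non-negative and is unchanged if a multiple of $h_Z$ is added to $f$.

\begin{lemma}\label{average}
For $f\in\D$, we have $\int_{(\Sn)^m}\Delta_\bv(f)\,d\rho^m(\bv)\le\frac{m+2}2\Delta(f)$.
\end{lemma}
\begin{proof}
Fix a linearly independent $\bv$ of length $l<m$ and let $d:=m-l+2$. It suffices to show that
\begin{equation}\label{step}
\int\Delta_{(\bv,v)}(f)\,d\rho(v)\le\frac d{d-1}\Delta_\bv(f),
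\end{equation}
since the product of these factors over $d=3,\dots,m+2$ is $(m+2)/2$.

We may assume that $Q_\bv(f,Z)=0$. Let $\phi(v):=Q_\bv(f,I_v)/Q_\bv(Z,I_v)$, with $0/0:=0$. This function is bounded by $\max|f/h_Z|$, so $Y:=\int\phi(v)h_{I_v}d\rho(v)$ belongs to $\D$. We have $Q_\bv(Y,Z)=Q_\bv(f,Z)=0$ and
$$X:=\int\phi(v)^2Q_\bv(Z,I_v)\,d\rho(v)=Q_\bv(f,Y).$$
Because $Q_{(\bv,v)}(\cdot,Z)=Q_\bv(\cdot,I_v)$ and $\int Q_{(\bv,v)}d\rho(v)=Q_\bv$, the left-hand side of \eqref{step} equals $X+\Delta_\bv(f)$. Mixed volumes are non-negative, so
\begin{align*}
0&\le\int\Big(\sum_{i=1}^d\phi(w_i)\Big)^2V(I_{w_1},\dots,I_{w_d},K[j-2],I_{v_1},\dots,I_{v_l})\,d\rho^d(w)\\&=dX+d(d-1)Q_\bv(Y,Y).
\end{align*}
The form $-Q_\bv$ is positive semi-definite on the span of $f$ and $Y$, by the Aleksandrov-Fenchel inequality. The Cauchy-Schwarz inequality now gives $X^2\le\Delta_\bv(f)\,X/(d-1)$, which proves \eqref{step}.
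\end{proof}

Put $D_j:=(j-1)/\gamma_j\ge1$.

\begin{proposition}\label{gap}
Let $f\in\D_e$ satisfy $Q^Z(f,Z)=0$. Then $f=f_\bv+c_\bv h_Z$ for suitable numbers $c_\bv$, $\bv\in(\Sn)^m$, such that
\begin{equation}\label{split}
\int\Big(Q_\bv(f_\bv^2/h_K,K)+c_\bv^2Q_\bv(Z,Z)\Big)d\rho^m(\bv)\le2(m+1)D_j\Delta(f).
\end{equation}
If, in addition, $K\subseteq RZ$, then
\begin{equation}\label{gapineq}
Q^Z(f^2/h_Z,K)\le-4(m+1)D_jR\,Q^Z(f,f).
\end{equation}
\end{proposition}
\begin{proof}
Only linearly independent $\bv$ contribute. For these, choose $c_\bv$ so that $Q_\bv(f_\bv,K)=0$, and set $b_\bv:=Q_\bv(f,Z)/Q_\bv(Z,Z)$. By \eqref{proj}, $Q_\bv$ is a positive multiple of $V^E(\cdot,\cdot,(K|E)[j-2])$, where $E=\{v_1,\dots,v_m\}^\perp$. Theorem \ref{KMthm} in $E$ yields
$$0\le Q_\bv(f_\bv^2/h_K,K)\le-D_jQ_\bv(f_\bv,f_\bv).$$
On the other hand,
$$\Delta_\bv(f)=\Delta_\bv(f_\bv)=(b_\bv-c_\bv)^2Q_\bv(Z,Z)-Q_\bv(f_\bv,f_\bv).$$
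Hence the integrand in \eqref{split} is at most $2D_j\Delta_\bv(f)+2b_\bv^2Q_\bv(Z,Z)$. Since $\Delta(f)=-Q^Z(f,f)$, Lemma \ref{average} gives
$$\int b_\bv^2Q_\bv(Z,Z)\,d\rho^m=\int\Delta_\bv(f)\,d\rho^m-\Delta(f)\le\frac m2\Delta(f),$$
and \eqref{split} follows. If $K\subseteq RZ$, then $f^2/h_Z\le2Rf_\bv^2/h_K+2c_\bv^2h_Z$ and $Q_\bv(Z,K)\le RQ_\bv(Z,Z)$. Thus $Q_\bv(f^2/h_Z,K)$ is at most $2R$ times the integrand in \eqref{split}. Integration gives \eqref{gapineq}.
\end{proof}

\begin{corollary}\label{local}
If $K\in\K_R$ and $f\in\D_e$, then $\min_{a\in\R}Q\big((f-ah_K)^2/h_K,K\big)\lesssim R\,\delta(f)$.
\end{corollary}
\begin{proof}
By scaling, assume $B\subseteq K\subseteq RB$. Choose $a$ so that $g:=f-ah_K$ satisfies $Q(g,1)=0$. Then $g^2/h_K\le g^2$ and $-Q(g,g)\le\delta(g)=\delta(f)$, so \eqref{gapineq} with $Z=B$ applies.
\end{proof}

In the notation of \cite{PS}, this says that $\lambda_{1,e}(T_K^j)\ge1+c/R$ for smooth positively curved $K\in\K_R$.

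\begin{proof}[Proof of the first assertion of Theorem \ref{mink}]
Scale so that $B\subseteq K\subseteq RB$ and $Q(L,K)=U(K)$. We first claim that $L\subseteq nRB$. For $e\in\Sn$, let $K'$ and $B'$ be the projections onto $e^\perp$. Using \eqref{proj} and $K'\subseteq RB'$, we find
\begin{align*}
U(K)&\le V((K'+RI_e)[j],(B'+I_e)[m])\\
&=jR\,V(I_e,K'[j-1],B'[m])+m\,V(I_e,K'[j],B'[m-1])\le nR\,Q(I_e,K).
\end{align*}
If $se\in L$, then $sQ(I_e,K)\le Q(L,K)=U(K)$, so $s\le nR$, as claimed.

Let $K_t:=(1-t)K+tL$ and $\varphi(t):=(U(K_t)/U(K))^{1/j}$. This function is concave, with $\varphi(0)=1$ and $\varphi'(0)=0$, so $\varphi\le1$. Write $h_L=(1+y)h_K$; then $\int y\,d\mu_K=0$. For $0\le t\le1/n$ we have $K_t\in\K_{3R}$ and $S_{j-1}(K_t,\cdot)\ge(1-t)^{j-1}S_{j-1}(K,\cdot)$. By \eqref{deriv} and Corollary \ref{local} for $K_t$,
$$-\varphi''(t)\gtrsim\frac1R\min_a\int\frac{(y-a(1+ty))^2}{1+ty}\,d\mu_K=\frac1R\int\frac{y^2}{1+ty}\,d\mu_K.$$
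Consequently,
$$1-\varphi(1)=-\int_0^1(1-t)\varphi''dt\gtrsim\frac JR,\qquad J:=\int\int_0^{1/n}\frac{y^2}{1+ty}\,dt\,d\mu_K.$$
By Taylor's formula,
$$1+py-(1+y)^p=p(1-p)y^2\int_0^1(1-t)(1+ty)^{p-2}dt\le n(1-p)\int_0^{1/n}\frac{y^2}{1+ty}\,dt.$$
Indeed, for $y\ge0$ the integrand in the middle is at most the decreasing function $(1+ty)^{-1}$, and for $y\le0$ it is at most $(1-t)^{p-1}$. If $(1-p)R$ is small enough, then $p\ge1/2$ and
$$1-\int(1+y)^pd\mu_K\le n(1-p)J\le\tfrac14(1-\varphi(1)),\qquad1-\varphi(1)^p\ge\tfrac12(1-\varphi(1)).$$
This proves \eqref{M}. Equality forces $\varphi\equiv1$. Then $K$ and $L$ are dilates, by the equality case of the Brunn-Minkowski inequality for $V_j$ \cite[Section 7.6]{Sch}.
\end{proof}

\section{$L_p$-Brunn-Minkowski inequality for bodies of bounded eccentricity}
Call $(P,f,q)$ \emph{admissible} if $P$ is a symmetric $n$-polytope, $f$ and $q$ are even functions which are linear on each normal cone of $P$, and
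$$q(u)=f(u)^2/h_P(u)\qquad\text{for every facet normal }u\text{ of }P.$$
Such functions belong to $\D_e$. The triple $(P,f-ah_P,q-2af+a^2h_P)$ is then admissible for every $a\in\R$, and it gives the same value to \eqref{second}. Each normal cone $N$ is generated by facet normals, so
\begin{equation}\label{cone}
0\le q\le h_P\max_{N\cap\Sn}(f/h_P)^2\qquad\text{on }N.
\end{equation}
We say that an admissible triple is \emph{$R$-normalized} if $B\subseteq P\subseteq RB$ and $Q(f,1)=0$. In this case we write $\Delta:=-Q(f,f)\geq 0$.

\begin{proposition}\label{criterion}
Let $R'>R$ and assume that $Q(q,P)\le\Lambda\Delta$ for all $R'$-normalized triples. Then $1-p_j(R)\ge(j-1)/\Lambda$.
\end{proposition}
\begin{proof}
Let $p\ne0$ satisfy $0<1-p\le(j-1)/\Lambda$. Then \eqref{second} is non-positive for every admissible triple with $P\in\K_{R'}$. To see this, rescale, subtract a multiple of $h_P$ from $f$ so that the triple becomes normalized, and use $\Delta\le\delta(f)$.

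Let $K,L\in\K_R$. For a finite symmetric set $\{u_i\}\subseteq\Sn$, put
$$h_i(t):=\big((1-t)h_K(u_i)^p+th_L(u_i)^p\big)^{1/p},\qquad P_t:=\{x:\langle x,u_i\rangle\le h_i(t)\text{ for all }i\}.$$
If $\{u_i\}$ is dense enough, then $P_t\in\K_{R'}$ for all $t\in[0,1]$. We show that $\varphi^p/p$ is concave, where $\varphi(t):=U(P_t)^{1/j}$.

For each basis $\{u_i\}_{i\in I}$ of $\R^n$, let $x_I(t)$ solve $\langle x,u_i\rangle=h_i(t)$, $i\in I$. The functions $h_l(t)-\langle x_I(t),u_l\rangle$ are analytic on $[0,1]$, and their signs determine the normal fan of $P_t$. So $[0,1]$ splits into finitely many intervals, in the interior of which the fan is constant. On each of these closed intervals, $h_{P_t}$ is a smooth curve in the finite-dimensional space of functions that are linear on the cones of that fan. Since $h_i''=(1-p)(h_i')^2/h_i$, the triple $(P_t,\dot h_{P_t},\ddot h_{P_t}/(1-p))$ is admissible at interior points. Hence $\varphi^p/p$ is concave on each interval.

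By linear programming duality, for fixed $x$ the function $t\mapsto h_{P_t}(x)$ is the minimum of finitely many linear combinations of the $h_i(t)$. Its right derivative is therefore at most its left derivative. The first formula in \eqref{deriv} shows that the same holds for $\varphi$. So $\varphi^p/p$ is concave on $[0,1]$.

As $P_0\supseteq K$ and $P_1\supseteq L$, it follows that $V_j(P_\lambda)$ is at least the right-hand side of \eqref{BM}. Finally, when $\{u_i\}$ increases to a dense set, $P_\lambda$ decreases to $(1-\lambda)\cdot K+_p\lambda\cdot L$.
\end{proof}

For an $R$-normalized triple, we apply \eqref{cone} and Lemma \ref{holder} to each cone in \eqref{poly}, and we use \eqref{gapineq} with $Z=B$. This gives
\begin{equation}\label{basic}
Q(q,P)\le(m+2)^2R\,Q(f^2,P),\qquad Q(f^2,P)\le4(m+1)D_jR\,\Delta.
\end{equation}
For $j\le n-2$ this is all we need. For the surface area, a logarithm must be gained.

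\begin{proposition}\label{log}
If $j=n-1$, then every $R$-normalized triple satisfies $Q(q,P)\lesssim R^2\Delta/\log(2R)$.
\end{proposition}
\begin{proof}
By \eqref{basic}, we may assume that $R$ is large. Write $h:=h_P$. Each $(n-2)$-face $F$ has a normal arc
$$\Gamma_F=\{u(s):=e\cos s+w\sin s:\ \tau\le s\le\pi-\tau\},$$
where $e,w$ are orthonormal and $\tau\in(0,\pi/2)$. On this arc, $f(u(s))=\alpha\cos s+\beta\sin s$. All of $e,w,\tau,\alpha,\beta$ depend on $F$. We call $e$, which is determined up to sign, the axis of $F$.

The endpoints $u,u'$ of $\Gamma_F$ are facet normals. By linearity,
$$2\le h(u)+h(u')=2h(w)\sin\tau\le2R\sin\tau,\qquad q\le\frac{\max\{f(u)^2,f(u')^2\}}{\sin\tau}\ \text{ on }\Gamma_F.$$
Call $F$ \emph{sharp} if $\tau\le R^{-9/10}$. By Lemma \ref{holder} and \eqref{basic}, the other faces contribute at most $CR^{19/10}\Delta$ to $Q(q,P)$. For a sharp face, we have
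$$h(w)\ge R^{9/10},\qquad h(e)\le h(u)+R\tau\le3R^{1/10},\qquad q\le2R\alpha^2+2\beta^2\ \text{ on }\Gamma_F.$$
In what follows, $\sum$ runs over the sharp faces. Their arcs are almost half circles, so
\begin{equation}\label{ab}
\sum|F|(\alpha^2+\beta^2)\lesssim Q(f^2,P)\lesssim R\Delta.
\end{equation}
It therefore remains to prove that
\begin{equation}\label{goal}
\log R\,\sum|F|\alpha^2\lesssim R\Delta.
\end{equation}
The symbols $Q_v$, $\Delta_v$, $f_v$, $c_v$ and $\rho$ below refer to $Z=B$, with $\rho$ rotation invariant.

\smallskip\textbf{Case 1.} \emph{Two sharp faces have axes $e,e'$ with $\min|e\pm e'|\ge R^{-1/10}$.}

Then $h\lesssim R^{1/5}$ on the great circle through $e$ and $e'$. This circle meets every hyperplane $v^\perp$, so $P|v^\perp$ has minimal width at most $CR^{1/5}$. The volume of a convex body is at most its minimal width times its surface area. Hence
$$Q_v(P,P)\lesssim R^{1/5}Q_v(P,1)\le R^{6/5}Q_v(1,1).$$
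With $\omega:=\min\{1/h,R^{-6/5}h\}$ we have $f^2\omega\le2f_v^2/h+2c_v^2R^{-6/5}h$, and \eqref{split} gives $Q(f^2\omega,P)\lesssim\Delta$.

On the arc of a sharp face, positivity of $h$ at the endpoints implies that $|h(u(s))-h(w)\sin s|\le h(w)\tan\tau$. So $R^{3/5}\le h(u(s))\le2R\sin s$ whenever $\sin s\ge R^{-1/5}$. It follows that
$$\int_{\Gamma_F}f^2\omega\,d\Ha^1\ge\int_{\{\sin s\ge R^{-1/5}\}}\frac{(\alpha\cos s+\beta\sin s)^2}{2R\sin s}\,ds\gtrsim\frac{\alpha^2\log R}R,$$
since the mixed term integrates to zero. Summation gives \eqref{goal}.

\smallskip\textbf{Case 2.} \emph{With suitable signs, all axes of sharp faces are within $R^{-1/10}$ of one of them, $e_0$.}

For each $\theta\in[R^{-1/20},1/100]$ that is a power of $2$, let
$$\Sigma_\theta:=\{v\in\Sn:\theta\le|\langle v,e_0\rangle|<2\theta\},\qquad h_{Z_\theta}:=\int_{\Sigma_\theta}h_{I_v}d\rho(v).$$
Then $h_{Z_\theta}(x)\approx\theta\,|(x|e_0^\perp)|+\theta^2|\langle x,e_0\rangle|$. As $h(e_0)\le R\theta$, we get $P\subseteq C(R/\theta)Z_\theta$. Notice also that $Q^{Z_\theta}=\int_{\Sigma_\theta}Q_v\,d\rho$. Choose a constant $b=b_\theta$ with $Q^{Z_\theta}(f-b,Z_\theta)=0$. Since $-Q_v(f-b,f-b)\le\Delta_v(f)$, inequality \eqref{gapineq} for the zonoid $Z_\theta$ yields
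\begin{equation}\label{belt}
\int_{\Sigma_\theta}Q_v\big((f-b)^2/h_{Z_\theta},P\big)\,d\rho(v)\lesssim\frac R\theta\int_{\Sigma_\theta}\Delta_v(f)\,d\rho(v).
\end{equation}

We estimate the left-hand side from below. By \eqref{proj}, $Q_v(\cdot,P)$ is a dimensional multiple of integration against the surface area measure of $P|v^\perp$. Fix a sharp face $F$ and consider the vectors $v\in\Sigma_\theta$ with $\langle v,w\rangle\ge1/2$. In each of the two components of $\Sigma_\theta$, they have $\rho$-measure at least $c\theta$.

For such $v$, the hyperplane $v^\perp$ crosses $\Gamma_F$ at the interior point $u(s)$ given by $\tan s=-\langle v,e\rangle/\langle v,w\rangle$, and $\sin s\approx\theta$. The facet of $P|v^\perp$ with normal $u(s)$ is $F|v^\perp$, and its measure is at least $|F|/2$. Moreover,
$$h_{Z_\theta}(u(s))\lesssim\theta^2,\qquad f(u(s))=\pm\alpha+O\big(\theta(|\alpha|+|\beta|)\big),$$
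with opposite signs in the two components. For one of the signs, $|\pm\alpha-b|\ge|\alpha|$. Thus \eqref{belt} and \eqref{ab} imply
$$\sum|F|\alpha^2\lesssim R\int_{\Sigma_\theta}\Delta_v(f)\,d\rho(v)+\theta^2R\Delta.$$
There are at least $c\log R$ values of $\theta$ and the sets $\Sigma_\theta$ are disjoint. Summing over $\theta$ and using Lemma \ref{average}, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound for $1-p_j(R)$ is Proposition \ref{upper}. The lower bound follows from Proposition \ref{criterion}, together with \eqref{basic} if $j\le n-2$ and with Proposition \ref{log} if $j=n-1$.

For the equality case, assume by homogeneity that $V_j(K)=V_j(L)=1$, and take $p'\in(p_j(R),p)$. If $K\ne L$, their $L_p$ combination strictly contains their $L_{p'}$ combination, whose $j$-th intrinsic volume is at least $1$. As $V_j$ is strictly monotone on convex bodies, \eqref{BM} is strict.
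\end{proof}

\begin{remark}\label{explicit}
Proposition \ref{criterion} and \eqref{basic} give
$$1-p_j(R)\ge\frac{\gamma_j}{4(n-j+2)^3R^2}.$$
The result of \cite{OAI}, which is used nowhere else in this paper, allows $\gamma_j=1$. The constant then depends only on the codimension $n-j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{affine}]
We repeat the proof of Proposition \ref{criterion} with $\varphi:=\Phi_j(P_t)^{1/j}$ and $p\in(0,1)$. Let $(P,f,q)$ be the admissible triple at some $t$. Denote by $Q^E$, $\delta^E$ and $U_E$ the analogues of $Q$, $\delta$ and $U$ for the volume of $P|E$ in $E$. Let $b_E:=Q^E(f,P)/U_E$, and let $\mathbb E$ be the expectation for the probability measure proportional to $U_E^{-n}d\nu$. Then $\varphi'/\varphi=\mathbb Eb_E$ is monotone in $f$, so the finitely many break points are treated as before. Applying \eqref{deriv} in each $E$, we see that $(\varphi^p/p)''\le0$ is equivalent to
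$$(1-p)\Big(\mathbb E\frac{Q^E(q,P)}{U_E}-(\mathbb Eb_E)^2\Big)\le(j-1)\,\mathbb E\frac{\delta^E(f)}{U_E}+(nj+1)\operatorname{Var}(b_E).$$
Subtracting a multiple of $h_P$ from $f$, and changing $q$ accordingly, we may assume that $\mathbb Eb_E=0$. By Theorem \ref{KMthm}, the right-hand side is then at least $\gamma_j\mathbb E[Q^E(f^2/h_P,P)/U_E]$.

Since $\Phi_j$ is homogeneous and $SL(n)$-invariant \cite{Gri}, John's theorem allows us to assume that $B\subseteq P\subseteq\sqrt nB$. Then $U_E\approx1$. By \eqref{kubota}, the right-hand side is at least $cQ(f^2,P)$ and the left-hand side is at most $C(1-p)Q(q,P)$. The first inequality in \eqref{basic}, which does not use $Q(f,1)=0$, completes the proof.
\end{proof}

\section{$L_p$-Brunn-Minkowski inequality in a Hausdorff neighbourhood of the ball}
Let $K$ be a symmetric convex body with $B\subseteq K\subseteq(1+\varepsilon)B$, $\varepsilon<1$, and write $h:=h_K$. For $f\in\D$, set
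$$N_k(f):=\frac1n\int f^2dS_k(K,\cdot),\qquad G_k(f):=-V(f,f,K[k],B[n-2-k]),\qquad\E_k:=G_k+2N_k.$$
We denote by $s(\cdot,\dots,\cdot)$ the mixed discriminant of the matrices ${\cal A}f:=\nabla^2f+fI$ on $\Sn$, and we put $s_k:=s(h[k],1[n-1-k])$.

Suppose that $h$ and $f$ are smooth and ${\cal A}h>0$. Then $s(f,h[k],1[n-2-k])=\operatorname{tr}(H{\cal A}f)$, where the matrix field $H$ is positive definite, divergence free and has trace $s_k$. Integration by parts gives
$$n\E_k(f)=\int\big(\langle H\nabla f,\nabla f\rangle+f^2s_k\big),\qquad n(N_{k+1}-N_k)(f)=\int\big((h-1)f^2s_k-2f\langle H\nabla f,\nabla h\rangle\big).$$
Since $|\nabla h|^2\le(1+\varepsilon)^2-1$, we conclude that
\begin{equation}\label{trace}
N_k\le\E_k,\qquad|N_{k+1}-N_k|\le3\sqrt\varepsilon\,\E_k.
\end{equation}
By approximation, \eqref{trace} holds for all $K$ as above and all $f\in\D$. Notice also that on any fixed finite-dimensional subspace of $\D$, $N_k\to N_0$ and $\E_k\to\E_0$ as $\varepsilon\to0$, by the continuity of mixed volumes. The next lemma reduces matters to such a subspace.

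\begin{lemma}\label{approx}
Let $0\le k\le n-3$ and $\eta\in(0,1)$. There is a finite-dimensional space $\mathcal P$ of smooth even functions with the following property. If $\varepsilon$ is small enough in terms of $n$ and $\eta$, then for every $f\in\D_e$ there is $\bar f\in\mathcal P$ such that
$$\E_0(\bar f)\le(1+\eta)\E_k(f),\qquad N_k(f-\bar f)\le\eta\,\E_k(f).$$
\end{lemma}
\begin{proof}
For $k=0$, truncate the expansion of $f$ in spherical harmonics. Let $k\ge1$ and let $\mathcal P$ be the space given by induction for $k-1$ and $\eta/8$. Bounded subsets of $\mathcal P$ are relatively compact, so we may assume that $h$ and $f$ are smooth, ${\cal A}h>0$ and $\E_k(f)=1$. Below, $o(1)$ tends to $0$ with $\varepsilon$, uniformly in $K$ and $f$.

The elliptic operator $Tf:=-s(f,h[k],1[n-2-k])/s_{k+1}$ is self-adjoint with respect to $N_{k+1}$ and preserves evenness. Its quadratic form is $G_k$. By \eqref{trace}, the form of $T+2$ is $(1+o(1))\E_k$; in particular, $T\ge-2$. Let $g$ be the spectral projection of $f$ onto the eigenvalues not exceeding $8/\eta$. Using \eqref{trace} again, we get
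$$\E_k(g)\le1+o(1),\qquad N_k(f-g)\le\eta/8+o(1),\qquad N_{k+1}(Tg)\le(8/\eta)^2+o(1).$$
Aleksandrov's inequality for mixed discriminants says that
$$\xi:=(Tg)^2s_{k+1}-s(g,g,h[k-1],1[n-2-k])\ge0.$$
Since $1\le h\le1+\varepsilon$,
$$N_{k+1}(Tg)+G_{k-1}(g)=\frac1n\int\xi\le\frac1n\int h\xi\le(1+\varepsilon)N_{k+1}(Tg)+G_k(g).$$
Thus $G_{k-1}(g)+2N_k(g)\le1+o(1)$, and \eqref{trace} gives $\E_{k-1}(g)\le1+o(1)$.

By induction, there is $\bar f\in\mathcal P$ with $\E_0(\bar f)\le1+\eta/8+o(1)$ and $N_{k-1}(g-\bar f)\le\eta/8+o(1)$. As $\E_{k-1}(g-\bar f)$ is bounded, \eqref{trace} shows that $N_k(g-\bar f)\le\eta/8+o(1)$. Hence $N_k(f-\bar f)\le\eta/2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Set $k:=j-2$ and $\lambda_*:=(n+1)/(n-1)$. By Propositions \ref{upper} and \ref{criterion}, it suffices to show the following. Given a small $\eta>0$, if $\varepsilon$ is small enough, then all $(1+\varepsilon)$-normalized triples satisfy
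\begin{equation}\label{neargoal}
Q(q,P)\le(\lambda_*^{-1}+C\sqrt\eta)\Delta.
\end{equation}
If $\Delta=0$, this follows from \eqref{basic}. Otherwise, scale $f$ and $q$ so that $\E_k(f)=\Delta+2N_k(f)=1$. Take $\bar f$ from Lemma \ref{approx} for $K=P$, and put $X:=N_0(\bar f)$.

For small $\varepsilon$, \eqref{trace} and the remark following it give
$$N_{k+1}(f-\bar f)\le2\eta,\qquad|N_k(f)-X|\lesssim\sqrt\eta.$$
Since $\int f\,dS_k(P,\cdot)=0$, we also have $|\int\bar f\,d\Ha^{n-1}|\lesssim\sqrt\eta$. On even functions with mean zero, the smallest eigenvalue of minus the spherical Laplacian is $2n$, so $\E_0\ge(2+\lambda_*)N_0$ there. It follows that
\begin{equation}\label{X}
X\le\frac1{2+\lambda_*}+C\eta,\qquad\Delta=1-2N_k(f)\ge\frac{\lambda_*}{2+\lambda_*}-C\sqrt\eta.
\end{equation}

A unit normal $u$ of $P$ at $x$ satisfies $\langle u,x\rangle\ge1$, while $|x|\le1+\varepsilon$. So the sets $N_F\cap\Sn$ in \eqref{poly} have diameter $o(1)$. Let $b_F$ be the value of $\bar f$ at some point of $N_F\cap\Sn$. As $\bar f$ lies in a bounded subset of $\mathcal P$, both $\bar f-b_F$ and $\bar f-b_Fh_P$ are $o(1)$ on this set. We apply Lemma \ref{holder} to the linear function $f-b_Fh_P$. Together with \eqref{cone}, this gives on $N_F\cap\Sn$
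$$\sqrt{q/h_P}\le|b_F|+\max_{N_F\cap\Sn}|f-b_Fh_P|\le|\bar f|+(m+2)\Big(\operatorname*{avg}_{N_F\cap\Sn}(f-\bar f)^2\Big)^{1/2}+o(1).$$
Taking $L^2$ norms with respect to $S_{j-1}(P,\cdot)/n$, we obtain $Q(q,P)\le X+C\sqrt\eta$. In view of \eqref{X}, this proves \eqref{neargoal}.
\end{proof}

\section{Uniqueness for the $L_p$-Christoffel-Minkowski problem}
We need a compactness statement in the spirit of \cite[Theorem 5.1]{PS}, which is uniform as $p\to1$ and allows singular measures.

\begin{lemma}\label{compact}
Let $M$ be a convex body, $\Lambda\ge1$ and $p_l\to1^-$. Let $K_l$ be symmetric convex bodies whose measures $\sigma_l:=S_{j-1,p_l}(K_l,\cdot)$ satisfy $\Lambda^{-1}S_{j-1}(M,\cdot)\le\sigma_l\le\Lambda S_{j-1}(M,\cdot)$. Then, along a subsequence, $K_l$ converges to a compact convex set $K_\infty$ of dimension at least $j$, and $\sigma_l\to S_{j-1}(K_\infty,\cdot)$ weakly.
\end{lemma}
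\begin{proof}
In this proof, constants may also depend on $M$ and $\Lambda$. For $E,F\in G(n,j)$, let $[E,F]$ be the absolute determinant of the projection from $E$ onto $F$. Every unit vector $u\in E$ satisfies $|(u|F)|\ge[E,F]$. By \eqref{kubota},
\begin{equation}\label{negative}
\int|(u|F)|^{-1/2}dS_{j-1}(M,u)\lesssim\int[E,F]^{-1/2}d\nu(E)\lesssim1.
\end{equation}
The last integral is finite because the absolute determinant of a square Gaussian matrix has finite moments of every order greater than $-1$.

Write $p=p_l$, which we may assume is at least $3/4$, and $h=h_{K_l}$. Let $a_1\ge\dots\ge a_n$ be the semi-axes of the John ellipsoid of $K_l$. Then $a_1|\langle u,e\rangle|\le h(u)\le\sqrt n\,a_1$ and $h(u)\ge a_j|(u|F)|$, for some $e\in\Sn$ and $F\in G(n,j)$. The measure $S_{j-1}(M,\cdot)$ is not concentrated on a great subsphere. With \eqref{negative}, this gives
$$a_1\cdots a_j\approx V_j(K_l)\approx\int h^pd\sigma_l\approx a_1^p,\qquad a_1\cdots a_{j-1}\approx V_{j-1}(K_l)\approx\int h^{p-1}d\sigma_l\lesssim a_j^{p-1}.$$
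Hence $a_1\lesssim a_j$. Then $a_1^{j-p}\approx1$, so $a_1\approx a_j\approx1$. Blaschke's selection theorem now provides $K_\infty$.

Finally, $|h^{p-1}-1|\lesssim(1-p)h^{-1/2}$. By \eqref{negative}, the total variation of $S_{j-1}(K_l,\cdot)-\sigma_l$ tends to $0$. The last assertion follows from the weak continuity of area measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
(i) By Theorem \ref{mink},
$$U(L)=\frac1n\int h_L^p\,dS_{j-1,p}(K,\cdot)\ge U(K)^{1-p/j}U(L)^{p/j},$$
so $U(L)\ge U(K)$. Exchanging $K$ and $L$ gives $U(K)=U(L)$. Thus equality holds in \eqref{M}, and $K=L$.

(ii) Otherwise, there are $p_l\to1^-$ and symmetric bodies $L_l\ne K$ with $S_{j-1,p_l}(L_l,\cdot)=S_{j-1,p_l}(K,\cdot)$. By Lemma \ref{compact} with $M=K$, a subsequence converges to a symmetric set $L_\infty$ of dimension at least $j$, with $S_{j-1}(L_\infty,\cdot)=S_{j-1}(K,\cdot)$. The Aleksandrov-Fenchel-Jessen theorem \cite[Section 8.1]{Sch} states that $S_{j-1}$ determines compact convex sets of dimension at least $j$ up to translation. Hence $L_\infty=K$. The subsequence and $K$ then lie in a single class $\K_R$, which contradicts (i).

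(iii) Otherwise, there are $p_l\to1^-$ and pairs $K_l\ne L_l$ satisfying the assumptions with the same $\Lambda$. Lemma \ref{compact} with $M=B$ gives limits $K_\infty$ and $L_\infty$, whose area measures of order $j-1$ have densities between $\Lambda^{-1}$ and $\Lambda$. Suppose that one of these limits lies in a hyperplane, say $e_n^\perp$. By \eqref{flat}, its area measure gives mass of order $s^m$ to the cap of radius $s$ around $e_n$. Since $m<n-1$, this is incompatible with a bounded density. So both limits have non-empty interior, and (i) again gives a contradiction.
\end{proof}

\end{document}
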